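\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Stable laws and a difference equation\\ for affine random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gao, Guivarc'h and Le Page on convergence to stable laws for the Birkhoff sums of a multidimensional affine random walk. Integrating out the initial point of the stationary walk gives a scalar difference equation for the Fourier transforms of the sums, which reduces the problem to independent variables. One argument covers every tail index, including $1$ and $2$, without Fourier operators, blocks or point processes, and we recover the original formulas for the limit laws. The original assertion that these laws are always fully non degenerate is false. We give a counterexample and a necessary and sufficient condition.
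\end{abstract}

\section{Introduction and main results}

Let $V=\mathbb{R}^d$ carry its usual scalar product and norm, and let $H=V\rtimes GL(d,\mathbb{R})$ be its affine group. Given a probability $\mu$ on $H$ and independent pairs $(Q_n,M_n)$ of law $\mu$, the affine random walk started at $x\in V$ and its Birkhoff sums are
\begin{equation}\label{walk}
X_0^x=x,\qquad X_n^x=M_nX_{n-1}^x+Q_n,\qquad S_n^x=\sum_{k=0}^nX_k^x .
\end{equation}
We write $(Q,M)$ for a generic pair, $\bar\mu$ for the law of $M$, and $g^*$ for the transpose of a matrix $g$.

When the products $M_n\cdots M_1$ contract on average but are able to expand, the walk has a stationary law $\eta$ with a power tail of some index $\alpha$. This goes back to Kesten \cite{Kesten}; the form needed here is due to Guivarc'h and Le Page \cite{GL16}. Limit laws for $S_n^x$ were obtained in \cite{GL08} for $d=1$, in \cite{BDG} for similarities, in \cite{DMMZ} under a density condition, and by Gao, Guivarc'h and Le Page \cite{GGL} for generic $\mu$ and every $\alpha$. These proofs establish a spectral gap on weighted H\"older spaces, apply the perturbation theorem of \cite{KL} to Fourier operators, and expand the dominant eigenvalue by means of estimates on its eigenfunction.

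A second family of proofs cuts the sum into blocks and checks mixing and anti-clustering conditions. One then works with point processes (see \cite{DH}, and \cite{GLext} for the present setting with $\alpha<2$) or with characteristic functions \cite{Jak,BJMW,MW,MMW}. The case $\alpha=2$ is the subject of \cite{MM}. For $\alpha>2$ there are also martingale methods \cite{Benda,WW}. Here we deduce the theorem of \cite{GGL} directly from the corresponding statement for independent variables of law $\eta$.

We keep the hypotheses and most of the notation of \cite{GGL}. Put
\[
\kappa(s)=\lim_{n\to\infty}\big(\E|M_n\cdots M_1|^s\big)^{1/n},\qquad
L(\bar\mu)=\lim_{n\to\infty}\tfrac1n\E\log|M_n\cdots M_1|,
\]
and $s_\infty=\sup\{s\ge0:\kappa(s)<\infty\}$. A semigroup of invertible matrices satisfies \emph{i-p} if it preserves no finite union of nonzero proper subspaces and contains a matrix with a simple real eigenvalue of modulus larger than all the others. \emph{Condition $C$} consists of the following four requirements. The first two determine a unique $\alpha\in(0,s_\infty)$ with $\kappa(\alpha)=1$.
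\begin{itemize}
\item[$C_1$] The closed semigroup generated by $\supp\bar\mu$ satisfies \emph{i-p}.
\item[$C_2$] $s_\infty>0$, $L(\bar\mu)<0$ and $\lim_{s\to s_\infty}\kappa(s)>1$.
\item[$C_3$] $|M|$, $|M^{-1}|$ and $|Q|$ have a moment of order $\alpha+\epsilon_0$ for some $\epsilon_0>0$.
\item[$C_4$] The maps in $\supp\mu$ have no common fixed point.
\end{itemize}

Let $t.\eta$ be the image of $\eta$ under $x\mapsto tx$, and let $\ell^\alpha(dr)=r^{-\alpha-1}dr$ on $(0,\infty)$. If $d>1$ and $C$ holds, then by \cite{GL16}
\[
\lim_{t\to0_+}t^{-\alpha}(t.\eta)=\Lambda=\sigma\otimes\ell^\alpha
\]
on $V\setminus\{0\}$, where $\sigma$ is a finite nonzero measure on the sphere $\mathbb{S}^{d-1}$. For $v\in V$ we set
\begin{equation}\label{Y}
A_k=M_1^*\cdots M_k^*,\qquad Y_k=\sum_{j=1}^kA_jv,\qquad Y=\lim_{k\to\infty}Y_k,\qquad Z=\sum_{j\ge1}|A_j| .
\end{equation}
The law $\eta_v$ of $Y$ is stationary for the companion recursion $W_n=M_n^*(W_{n-1}+v)$. It has a tail measure $\Delta_v=\lim_{t\to0_+}t^{-\alpha}(t.\eta_v)$, possibly zero (Lemma \ref{companion}).

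For a vector or a real number $x$, let $\tau(x)$ be $0$, $x/(1+|x|^2)$ or $x$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Define
\[
\tL(y)=\begin{cases}
\displaystyle\int\big(e^{i\ip yx}-1-i\tau(\ip yx)\big)\,d\Lambda(x),&\alpha<2,\\[2mm]
\displaystyle-\frac14\int\ip yw^2\,d\sigma(w),&\alpha=2,
\end{cases}
\]
and $\tL^1(y)=\tL(y/|y|)\mathbf 1_{\{|y|\ge1\}}$. With $m_\alpha=\kappa'(\alpha)$, put for $\alpha\le2$
\begin{equation}\label{Calpha}
C_\alpha(v)=\alpha m_\alpha\Delta_v(\tL^1)\quad(\alpha\ne1),\qquad
C_1(v)=m_1\Delta_v(\tL^1)+i\gamma(v),
\end{equation}
where
\[
\gamma(v)=\int\!\!\int\big[\tau(\ip{y+v}x)-\tau(\ip yx)-\ip v{\tau(x)}\big]\,d\Lambda(x)\,d\eta_v(y).
\]
For $\alpha=1$ let $\delta(t)=\int\tau(tx)\,d\eta(x)$. For $\alpha>1$ let $m$ be the mean of $\eta$ and $z=\E M$. For $\alpha>2$ let $q$ be the covariance form of $\eta$.

The following is Theorem 1.1 of \cite{GGL}, with two corrections explained in Remark \ref{rem}.

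\begin{theorem}\label{main}
Suppose that $d>1$ and that condition $C$ holds. Let $x\in V$.

\noindent 1) For $\alpha>2$, the law of $(S_n^x-nm)/\sqrt n$ tends to the normal law whose Fourier transform is
\[
\exp\big(-\tfrac12q(v,v)-q(v,(I-z^*)^{-1}z^*v)\big).
\]
2) For $\alpha<2$, put $t_n=n^{-1/\alpha}$, and let $d_n$ be $0$, $n\delta(t_n)$ or $nt_nm$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The law of $t_nS_n^x-d_n$ tends to an $\alpha$-stable law, whose Fourier transform is $\exp C_\alpha(v)$. For $\alpha=1$ there is a constant $K_\star$ such that $|\delta(t)|\le K_\star|t|\,|\log|t||$ if $0<|t|\le\frac12$, and $|\delta(t)|\le K_\star|t|$ if $|t|>\frac12$.

\noindent 3) For $\alpha=2$, the law of $(S_n^x-nm)/\sqrt{n\log n}$ tends to the normal law whose Fourier transform is $\exp C_2(v)$. Moreover
\[
C_2(v)=-\frac14\int\Big(\ip vw^2+2\ip vw\int\ip yw\,d\eta_v(y)\Big)d\sigma(w).
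\]
4) Let $N$ be the space of vectors $u$ such that $M^*u$ is a.s.\ constant and, if $\alpha>2$, $\ip uQ$ is a.s.\ constant too. The form $\ip v\cdot$ is a.s.\ constant under the limit law if and only if $v=u-M^*u$ a.s.\ for some $u\in N$. The limit law is fully non degenerate, that is, carried by no affine hyperplane, if and only if $N=\{0\}$.
\end{theorem}

All the convergence statements follow from the next theorem, in which condition $C$ plays no part. Its hypothesis (i) says that normalized sums of \emph{independent} variables of law $\eta$ have a limit law with Fourier transform $e^\Psi$.

\begin{theorem}\label{transfer}
Let $\mu$ be any probability on $H$ for which \eqref{walk} has a stationary law $\eta$. Let $t_n\to0$ in $(0,\infty)$ and $a_n\to0$ in $V$. Suppose that, for a continuous function $\Psi$, constants $\beta,K>0$ and all $y\in V$,
\begin{itemize}
\item[(i)] $\displaystyle\psi_n(y):=n\int\big(e^{i\ip y{t_nx-a_n}}-1\big)\,d\eta(x)\longrightarrow\Psi(y)$;
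\item[(ii)] $\displaystyle n\int\big|e^{it_n\ip yx}-1\big|^2d\eta(x)\le K(1+|y|)^{2\beta}$ for all $n$;
\item[(iii)] $\E Z^\beta<\infty$.
\end{itemize}
Then for every $x\in V$ the sequence $t_nS_n^x-na_n$ converges in law. The Fourier transform of the limit is $e^{C(v)}$, where
\begin{equation}\label{C}
C(v)=\int\big(\Psi(y+v)-\Psi(y)\big)\,d\eta_v(y).
\end{equation}
\end{theorem}

The proof, given in Section 3, can be read on its own. We lengthen a stationary sum by adding a term at its \emph{beginning}. The whole sum is an affine function of this term, with coefficients independent of it, so the term can be integrated out exactly. The Fourier transform $\phi_{n,k}$ of a sum of $k$ normalized terms then satisfies $n(\phi_{n,k+1}-\phi_{n,k})=C(v)\phi_{n,k}+o(1)$. No rate of mixing is needed.

\begin{remark}\label{rem}~\\
a) Part 4 of \cite[Theorem 1.1]{GGL} asserts full non degeneracy under condition $C$ alone. Section 5 contains a counterexample, so part 4 above is the most that can be proved. Its condition $N=\{0\}$ is mild: it holds as soon as two matrices of $\supp\bar\mu$ have an invertible difference. (References to \cite{GGL} follow the arXiv version.)\\
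b) In \cite{GGL} one has $\sigma=c\sigma_\alpha$ with $\sigma_\alpha$ a probability, and the formulas for $\alpha=2$ are printed without the factor $c$. This factor is needed, since doubling $Q$ doubles $S_n^0$ and changes neither $\sigma_2$ nor $\eta_v$.\\
c) Apart from textbook facts we use only Theorem \ref{tail}, quoted from \cite{GL16}. It supplies the measures $\Lambda$ and $\Delta_v$ which occur in the statement, is equally an input of \cite{GGL}, and says nothing about Birkhoff sums. The results of \cite{GGL} on Fourier operators are neither used nor reproved.
\end{remark}

The closest earlier argument is that of Bartkiewicz, Jakubowski, Mikosch and Wintenberger \cite{BJMW}, which builds on \cite{Jak}. It is developed in \cite{MMW}, for $\alpha\in(0,2)\setminus\{1\}$, in a form which applies to iterated Lipschitz maps. The idea of comparing the characteristic functions of stationary sums of consecutive lengths comes from these papers. They use it inside a block, with an error controlled by anti-clustering. We use it on the whole sum, through an exact identity. The expression \eqref{C} with $\Psi=\tL$ appears in \cite{BDG,GGL}. Lemma \ref{indep} is an instance of R\'enyi's mixing property of limit theorems \cite{Renyi}. Proposition \ref{goldie} is a matrix form of Goldie's formula for the tail constant \cite{Goldie}. It is obtained in \cite{GGL} from a continuous family of eigenmeasures, for which we substitute a truncation and Jensen's inequality.

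\section{Homogeneity at infinity of $\eta$ and $\eta_v$}

In this section $d>1$ and condition $C$ holds. The letter $K$ denotes constants which may change from line to line. We call a Borel function $\varphi$ on $V$ \emph{admissible} if each ray from $0$ contains only finitely many of its discontinuity points, and
\[
|\varphi(x)|\le K\min(|x|^p,|x|^{p'})\quad\text{for some }0\le p<\alpha<p'.
\]
The following statement is contained in Theorems A and C of \cite{GL16}.

\begin{theorem}\label{tail}
We have $\kappa<1$ on $(0,\alpha)$, and $\kappa$ is differentiable at $\alpha$ with $\kappa'(\alpha)>0$. The walk has a unique stationary law $\eta$. There is a finite nonzero measure $\sigma$ on $\mathbb S^{d-1}$ such that $\Lambda=\sigma\otimes\ell^\alpha$ satisfies
\begin{equation}\label{conv}
\lim_{t\to0_+}t^{-\alpha}\int\varphi(tx)\,d\eta(x)=\Lambda(\varphi)\quad\text{for every admissible }\varphi,
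\end{equation}
and $\int\E\varphi(Mx)\,d\Lambda(x)=\Lambda(\varphi)$ for every Borel function $\varphi\ge0$.
\end{theorem}

With $\beta=\min(\alpha/2,1)$, this gives
\begin{equation}\label{bounds}
\eta\{|x|>r\}\le Kr^{-\alpha}\quad(r>0),\qquad \E Z^\beta\le\sum_{k\ge1}\E|A_k|^\beta<\infty .
\end{equation}
Indeed $\mathbf 1_{\{|x|>1\}}$ is admissible, $\beta\le1$ and $\kappa(\beta)<1$. In particular $Y$ is well defined and $A_k\to0$ a.s.

\begin{lemma}\label{companion}
For each $v\in V$ there is a finite measure $\rho_v$ on $\mathbb S^{d-1}$ such that \eqref{conv} holds for $\eta_v$ and $\Delta_v=\rho_v\otimes\ell^\alpha$ in place of $\eta$ and $\Lambda$. We have $\rho_v=0$ if and only if $M^*u=u-v$ a.s.\ for some $u\in V$.
\end{lemma}

\begin{proof}
The relation $M^*u=u-v$ says that $u-v$ is fixed by the map $y\mapsto M^*(y+v)$. If it holds a.s., iteration gives $u-v=Y_k+A_k(u-v)$. Hence $Y=u-v$ a.s., and the assertion holds with $\rho_v=0$.

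If there is no such $u$, the companion recursion satisfies $C_4$. It also satisfies $C_1$--$C_3$ with the same $\alpha$, because transposition preserves norms, eigenvalues and, by passage to orthogonal complements, condition \emph{i-p}. Theorem \ref{tail} applies to it and gives $\rho_v\ne0$.
\end{proof}

Consider the continuous $\alpha$-homogeneous functions
\[
f_\pm(y)=\int\max(\pm\ip yw,0)^\alpha\,d\sigma(w)=\alpha\Lambda\{x:\pm\ip yx>1\}.
\]
They satisfy
\begin{equation}\label{harm}
\E f_\pm(M^*y)=f_\pm(y),\qquad f_+(y)+f_-(y)>0\quad(y\ne0).
\end{equation}
The first relation is the invariance of $\Lambda$. It shows that the zero set of $f_++f_-$, which is the proper subspace $(\supp\sigma)^\perp$, is a.s.\ invariant under $M^*$. By $C_1$ this subspace is $\{0\}$, which proves the second relation.

For $\alpha\le2$, integration along rays gives
\begin{equation}\label{lambda}
\tL=\lambda f_++\bar\lambda f_-,\qquad\re\lambda<0,
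\end{equation}
where $\lambda=\int_0^\infty(e^{ir}-1-i\tau(r))\,\ell^\alpha(dr)$ if $\alpha<2$, and $\lambda=-1/4$ if $\alpha=2$. The next proposition will convert \eqref{C} into \eqref{Calpha}.

\begin{pro}\label{goldie}
If $\alpha\le2$, then
\[
\E\big[\tL(Y+v)-\tL(Y)\big]=m_\alpha\rho_v(\tL)=\alpha m_\alpha\Delta_v(\tL^1).
\]
\end{pro}

\begin{proof}
The second equality holds because $\ell^\alpha[1,\infty)=1/\alpha$. Let $f$ be $f_+$ or $f_-$, and put $J=\E[f(Y+v)-f(Y)]$. By \eqref{lambda} it suffices to show that $J=m_\alpha\rho_v(f)$.

Let $Y^{(k)}=\sum_{j>k}M_{k+1}^*\cdots M_j^*v$. This vector has law $\eta_v$, is independent of $A_k$, and satisfies $A_k(Y^{(k)}+v)=A_{k-1}Y^{(k-1)}$, with $A_0=I$. Since $\alpha\le2$, we have $|f(y+h)-f(y)|\le K|h|^{\alpha/2}(|h|+|y|)^{\alpha/2}$. So by \eqref{bounds}, $J$ is well defined and $f(A_k(Y^{(k)}+v))-f(A_kY^{(k)})$ is integrable. By \eqref{harm} its mean is $J$. Summing over $k\le n$, we get
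\[
nJ=\E\big[f(Y)-f(A_nY^{(n)})\big].
\]
Truncation at a level $r$ does not increase the distance between two numbers. Hence, by dominated convergence,
\[
nJ=\lim_{r\to\infty}\E\big[f(Y)\wedge r-f(A_nY^{(n)})\wedge r\big]=\lim_{r\to\infty}r\,\E F_n(r^{-1/\alpha}Y),
\]
where $F_n(y)=f(y)\wedge1-\E[f(A_ny)\wedge1]$. The function $F_n$ is bounded and continuous. When $f(y)\le1$, \eqref{harm} and $C_3$ give
\[
F_n(y)=\E\max(f(A_ny)-1,0)\le\E f(A_ny)^{1+\epsilon_0/\alpha}\le K_n|y|^{\alpha+\epsilon_0}.
\]
Thus $F_n$ is admissible, and $nJ=\Delta_v(F_n)$ by Lemma \ref{companion}.

We compute this integral along rays, using the elementary identity
\[
\int_0^\infty\big[a(s\wedge1)-(sa)\wedge1\big]\frac{ds}{s^2}=a\log a\qquad(a\ge0),
\]
whose integrand has constant sign for each $a$. For $w\in\mathbb S^{d-1}$ put $a=f(w)$ and $b=f(A_nw)$. Then $\E b=a$, $\E|b\log b|<\infty$ and $F_n(s^{1/\alpha}w)=(sa)\wedge1-\E[(sb)\wedge1]$. Therefore
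\begin{equation}\label{entropy}
\alpha nJ=\int\big(\E[b\log b]-a\log a\big)\,d\rho_v(w).
\end{equation}
If $\rho_v(f)=0$, then $a=b=0$ almost everywhere and $J=0$. Otherwise $d\pi=\rho_v(f)^{-1}b\,d\mathbb P\,d\rho_v$ is a probability, and \eqref{entropy} reads $\int\log b\,d\pi=\alpha nJ/\rho_v(f)+O(1)$. For small $\epsilon$ of either sign, Jensen's inequality gives
\[
\epsilon\int\log b\,d\pi\le\log\int b^\epsilon\,d\pi\le\log\big(K\,\E|A_n|^{\alpha+\epsilon\alpha}\big),
\]
with $K$ independent of $n$. Dividing by $n$ and letting $n\to\infty$, we obtain
\[
\epsilon\alpha J/\rho_v(f)\le\log\kappa(\alpha+\epsilon\alpha).
\]
Since $\kappa(\alpha)=1$, letting $\epsilon\to0$ from both sides yields $J/\rho_v(f)=\kappa'(\alpha)$.
\end{proof}

\section{A difference equation for Fourier transforms and the proof of Theorem \ref{transfer}}

Here we assume only the hypotheses of Theorem \ref{transfer}. Fix $v\in V$, and let $R$ have law $\eta$ and be independent of all the pairs $(Q_j,M_j)$. For $k\ge0$ put
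\[
\phi_{n,k}=\E\exp\Big(i\sum_{j=1}^k\ip v{t_nX_j^R-a_n}\Big),\qquad
\chi_{n,k}=\exp\big(i\ip v{t_nS_k^0-ka_n}\big),
\]
and define
\[
D_n(y)=n\int e^{it_n\ip yx}\big(e^{i\ip v{t_nx-a_n}}-1\big)\,d\eta(x),\qquad D(y)=\Psi(y+v)-\Psi(y).
\]

\begin{pro}\label{identity}
For all $n$ and $k$,
\begin{equation}\label{diff}
\phi_{n,k}=\E\big[\chi_{n,k}\,e^{it_n\ip{Y_k}R}\big],\qquad
n(\phi_{n,k+1}-\phi_{n,k})=\E\big[\chi_{n,k}D_n(Y_k)\big].
\end{equation}
\end{pro}

\begin{proof}
Since $X_j^R=X_j^0+M_j\cdots M_1R$, we have $\sum_{j=1}^k\ip v{X_j^R}=\ip v{S_k^0}+\ip{Y_k}R$. This gives the first formula. By stationarity, $\phi_{n,k+1}$ can be computed with the indices $0,\dots,k$ instead of $1,\dots,k+1$. As $X_0^R=R$,
\[
\phi_{n,k+1}=\E\big[\chi_{n,k}\,e^{it_n\ip{Y_k}R}\,e^{i\ip v{t_nR-a_n}}\big].
\]
Subtract, and integrate over $R$, which is independent of $(\chi_{n,k},Y_k)$.
\end{proof}

Two lemmas show that the last expectation in \eqref{diff} factorizes in the limit.

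\begin{lemma}\label{dom}
The numbers $\E|D_n(Y_k)-D(Y)|$ are bounded and tend to $0$ as $\min(n,k)\to\infty$. The function $C(v)=\E D(Y)$ is continuous at $v=0$.
\end{lemma}

\begin{proof}
We have
\[
D_n(y)-\psi_n(v)=n\int\big(e^{it_n\ip yx}-1\big)\big(e^{i\ip v{t_nx-a_n}}-1\big)\,d\eta(x)
\]
and $n\int|e^{i\ip v{t_nx-a_n}}-1|^2d\eta(x)=-2\re\psi_n(v)$. By the Cauchy--Schwarz inequality and (ii),
\begin{equation}\label{CS}
|D_n(y)|\le|\psi_n(v)|+\sqrt{2K|\psi_n(v)|}\,(1+|y|)^\beta .
\end{equation}
Since $|Y_k|\le|v|Z$, hypotheses (i) and (iii) show that all the $D_n(Y_k)$ are dominated by one integrable variable.

Each $e^{\psi_n}$ is the Fourier transform of a compound Poisson law, so $e^{\psi_n}\to e^\Psi$ locally uniformly by L\'evy's continuity theorem. The functions $\psi_n-\Psi$ are continuous and vanish at $0$, hence also $\psi_n\to\Psi$ locally uniformly. Now
\[
D_n(y)=e^{i\ip y{a_n}}\big(\psi_n(y+v)-\psi_n(y)\big),
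\]
so $D_n(Y_k)\to D(Y)$ a.s. The first assertion follows by dominated convergence. Finally \eqref{CS} gives $|C(v)|\le|\Psi(v)|+\sqrt{2K|\Psi(v)|}\,\E(1+|v|Z)^\beta$, which tends to $0$ with $v$.
\end{proof}

\begin{lemma}\label{indep}
If $U$ is an integrable function of $(Q_j,M_j)_{j\ge1}$ with $\E U=0$, then $\sup_k|\E[\chi_{n,k}U]|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By approximation in $L^1$ we may assume that $U$ depends only on the first $l$ pairs. Let $\chi'_{n,k}$ be obtained from $\chi_{n,k}$ by replacing $Q_1,\dots,Q_l$ by $0$. The modified walk stays at $0$ until time $l$, so $\chi'_{n,k}$ is independent of $U$ and $\E[\chi'_{n,k}U]=0$. For every $k$, the replacement changes $S_k^0$ by at most
\[
B=\sum_{j=1}^l\Big(1+\sum_{p>j}|M_p\cdots M_{j+1}|\Big)|Q_j|,
\]
which is a.s.\ finite by (iii). Hence $\sup_k|\E[\chi_{n,k}U]|\le\E[\,|U|\min(2,t_n|v|B)]\to0$.
\end{proof}

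\begin{proof}[Proof of Theorem \ref{transfer}]
Write $C=C(v)$. By the first formula in \eqref{diff},
\begin{equation}\label{start}
\sup_k|\phi_{n,k}-\E\chi_{n,k}|\le\E\min(2,t_n|v|Z|R|)\longrightarrow0 .
\end{equation}
By the second, $\phi_{n,k+1}=(1+C/n)\phi_{n,k}+\varepsilon_{n,k}/n$, where
\[
\varepsilon_{n,k}=\E\big[\chi_{n,k}(D_n(Y_k)-D(Y))\big]+\E\big[\chi_{n,k}(D(Y)-C)\big]+C(\E\chi_{n,k}-\phi_{n,k}).
\]
The three terms are bounded and tend to $0$ as $\min(n,k)\to\infty$, by Lemma \ref{dom}, Lemma \ref{indep} and \eqref{start} respectively. Since $\phi_{n,0}=1$,
\[
\big|\phi_{n,n}-(1+C/n)^n\big|\le\frac{e^{|C|}}n\sum_{k=0}^{n-1}|\varepsilon_{n,k}|\longrightarrow0 .
\]
Thus $\phi_{n,n}\to e^C$, and $\E\chi_{n,n}\to e^C$ by \eqref{start}. As $t_n|S_n^x-S_n^0|\le t_n(1+Z)|x|\to0$ a.s., the Fourier transform of $t_nS_n^x-na_n$ tends to $e^{C(v)}$ at every $v$. This limit is continuous at $0$, and L\'evy's theorem completes the proof.
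\end{proof}

\section{Expansion of the Fourier transform of $\eta$ in terms of tails and the proof of Theorem \ref{main}}

We return to condition $C$ with $d>1$. For $n\ge2$, let $t_n$ be $n^{-1/\alpha}$, $(n\log n)^{-1/2}$ or $n^{-1/2}$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. Put
\[
a_n=\int\tau(t_nx)\,d\eta(x),\qquad \varphi_y(x)=e^{i\ip yx}-1-i\ip y{\tau(x)}.
\]
In every case $t_nS_n^x-na_n$ is the normalized sum of Theorem \ref{main}. The next lemma is the classical computation for independent variables.

\begin{lemma}\label{iid}
The hypotheses of Theorem \ref{transfer} hold with $\beta=\min(\alpha/2,1)$ and
\[
\Psi(y)=\Lambda(\varphi_y)\ \ (\alpha<2),\qquad\Psi(y)=\tL(y)\ \ (\alpha=2),\qquad\Psi(y)=-\tfrac12q(y,y)\ \ (\alpha>2).
\]
For $\alpha=1$, the function $\delta$ satisfies the bounds stated in Theorem \ref{main}.
\end{lemma}

\begin{proof}
If $\alpha=1$, then $|\delta(t)|\le1$ for all $t$, and \eqref{bounds} gives for $0<|t|\le1$
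\[
|\delta(t)|\le\int_0^1\eta\{|tx|>r\}\,dr\le|t|+K|t|\,|\log|t|| .
\]
This proves the bounds on $\delta$. It follows that $a_n\to0$ for every $\alpha$, and that $n|a_n|^2\to0$ for $\alpha\le2$.

Hypothesis (iii) is part of \eqref{bounds}. The left side of (ii) is at most $4n\,h(t_n|y|)$, where
\[
h(t)=\int\min(1,|tx|^2)\,d\eta(x)=\int_0^12r\,\eta\{|tx|>r\}\,dr .
\]
If $\alpha<2$, then \eqref{bounds} gives $h(t)\le Kt^\alpha$ for all $t>0$, whence (ii). If $\alpha\ge2$, it gives $h(t_n)=O(1/n)$, and (ii) follows from $h(t_n|y|)\le(1+|y|)^2h(t_n)$.

For $\alpha>2$, (i) is the second order Taylor expansion of a Fourier transform. For $\alpha\le2$, set $I_n=n\int\varphi_y(t_nx)\,d\eta(x)$. Then
\[
\psi_n(y)=n\Big[e^{-i\ip y{a_n}}\big(1+i\ip y{a_n}+I_n/n\big)-1\Big]=e^{-i\ip y{a_n}}I_n+O(n|a_n|^2),
\]
so it suffices to show that $I_n\to\Psi(y)$. If $\alpha<2$, this is \eqref{conv}, because $\varphi_y$ is admissible and $n=t_n^{-\alpha}$. The limit is continuous in $y$ by dominated convergence.

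Let $\alpha=2$. The function $\varphi_y(x)+\frac12\ip yx^2\mathbf 1_{\{|x|\le1\}}$ is admissible and $nt_n^2\to0$, so
\[
I_n=-\frac{nt_n^2}2\int_{|x|\le1/t_n}\ip yx^2\,d\eta(x)+o(1).
\]
By \eqref{conv}, the integral of $\ip yx^2$ against $\eta$ over the shell $e^j<|x|\le e^{j+1}$ tends to $\int\ip yw^2d\sigma(w)$ as $j\to\infty$. Summing over the shells and using $nt_n^2\log(1/t_n)\to\frac12$, we get $I_n\to\tL(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1--3]
By Lemma \ref{iid} and Theorem \ref{transfer}, the normalized sums converge in law, with limiting Fourier transform $e^{C(v)}$ and $C(v)=\E[\Psi(Y+v)-\Psi(Y)]$. It remains to identify $C$.

If $\alpha\ge2$, then $\sum_k|z^k|\le\E Z<\infty$, so $\E Y=\sum_{k\ge1}(z^*)^kv=(I-z^*)^{-1}z^*v$. Expanding the quadratic form $\Psi$ gives the expressions displayed in parts 1 and 3.

If $\alpha\le2$ and $\alpha\ne1$, then $\Psi=\tL$, and $C=C_\alpha$ by Proposition \ref{goldie}. If $\alpha=1$, then
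\[
\Psi(y)-\tL(y)=i\int\big[\tau(\ip yx)-\ip y{\tau(x)}\big]\,d\Lambda(x).
\]
The increment of this function between $Y$ and $Y+v$ is integrable, because those of $\Psi$ and $\tL$ are, and its mean is $i\gamma(v)$. So again $C=C_1$.

Finally let $\alpha<2$ and $t>0$. The homogeneity of $\Lambda$ gives $\Psi(ty)=t^\alpha\Psi(y)+i\ip y{b_t}$, where $b_t=\int(\tau(tx)-t\tau(x))\,d\Lambda(x)$ vanishes unless $\alpha=1$. Since $Y$ is linear in $v$, we get $C(tv)=t^\alpha C(v)+i\ip v{b_t}$. Hence the limit law is $\alpha$-stable.
\end{proof}

\section{On the non degeneracy of the limit laws}

\begin{proof}[Proof of Theorem \ref{main}, part 4]
For real $t$ we have $\re C(tv)=|t|^{\min(\alpha,2)}\re C(v)$. Hence $\ip v\cdot$ is a.s.\ constant under the limit law if and only if $\re C(v)=0$.

Let $\alpha\le2$. By Proposition \ref{goldie} and \eqref{lambda},
\[
\re C(v)=m_\alpha\,(\re\lambda)\,\rho_v(f_++f_-).
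\]
By \eqref{harm} this vanishes exactly when $\rho_v=0$, and Lemma \ref{companion} gives the criterion.

Let $\alpha>2$ and $u=(I-z^*)^{-1}v$, so that $v=u-z^*u$. Part 1 gives $-2C(v)=q(u,u)-q(z^*u,z^*u)$. Let $R$ have law $\eta$ and be independent of $(Q,M)$. Then $q(u,u)$ is the variance of $\ip u{MR+Q}$, and $q(z^*u,z^*u)$ is the variance of its conditional expectation given $R$. Therefore
\[
-2C(v)=\E\Big[\big(\ip{M^*u-z^*u}R+\ip u{Q-\E Q}\big)^2\Big].
\]
For $y\ne0$ the variable $\ip yR$ is not constant, since otherwise \eqref{conv} would give $f_+(y)=f_-(y)=0$, contrary to \eqref{harm}. Conditioning on $(Q,M)$, we see that $C(v)=0$ if and only if $M^*u$ and $\ip uQ$ are a.s.\ constant, that is, $u\in N$. Since $M^*=z^*$ a.s.\ on $N$, this is the stated criterion.

In both cases, $u=M^*u$ a.s.\ implies $u=A_ku\to0$. So there is a degenerate direction $v\ne0$ exactly when $N\ne\{0\}$.
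\end{proof}

We close with an example in which condition $C$ holds and the limit law is degenerate. It is an autoregression of order two with a random coefficient, written in companion form as in \cite{KP}. Take $d=2$ and
\[
Q=\begin{pmatrix}1\\0\end{pmatrix},\qquad
g_0=\begin{pmatrix}0&1/4\\1&0\end{pmatrix},\qquad
g_1=\begin{pmatrix}1&1/4\\1&0\end{pmatrix},
\]
and let $M$ equal $g_0$ or $g_1$ with probability $1/2$ each.

The matrix $g_1$ has eigenvalues $r_\pm=(1\pm\sqrt2)/2$, of different moduli, with eigenvectors $(r_\pm,1)$. A finite invariant family of lines must therefore consist of eigenlines of $g_1$. But $g_0$ sends $(r_\pm,1)$ to $r_\pm(-r_\mp,1)$, which is not an eigenvector of $g_1$. So $C_1$ holds. As the entries are nonnegative, $\kappa(1)$ is the spectral radius of $\E M$, namely $(1+\sqrt5)/4<1$. Also $r_+^s/2\le\kappa(s)<\infty$ for all $s\ge0$. Hence $C_2$ holds and $\alpha>1$. Condition $C_3$ is clear. A common fixed point $(x_1,x_2)$ of the two affine maps would satisfy $x_1=0$ and $x_2=x_1$, and the origin is not fixed. So $C_4$ holds.

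The second coordinate of $X_k^x$ equals the first coordinate of $X_{k-1}^x$. If $e_1,e_2$ is the canonical basis and $v=e_2-e_1$, it follows that $\ip vm=0$ and
\[
\ip v{S_n^x-nm}=\ip{e_2}x-\ip{e_1}{X_n^x}.
\]
This sequence is tight, so the limit law of the normalized sums is carried by the diagonal $x_1=x_2$. In the notation of Theorem \ref{main}, $e_2\in N$ and $v=e_2-M^*e_2$.

The step of \cite{GGL} which fails here is the claim, in Proposition 2.5 of that paper, that the companion recursion satisfies $C_4$ for every $v\ne0$. In the example $e_1$ is fixed by both maps $y\mapsto g_j^*(y+v)$, and $\Delta_v=0$.

\end{document}
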